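\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The signalling capacity of an entangled Bohmian pair and the two double-slit experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akhavan and Golshani [quant-ph/0305020] argued that a constrained ensemble of entangled pairs separates Bohmian from standard quantum mechanics without permitting signals. Here we determine how much an ensemble can signal. For every entangled Schwartz wave function and every position density, the capacity per pair equals the relative entropy of that density with respect to $|\psi|^2$, however weak the entanglement. The optimal success probability with a single pair is also found exactly. Thus the Born density is the only one that cannot signal. The reason is that local potentials can approximate any measure-preserving rearrangement of the configurations. In the two double-slit ensemble, one pair can carry arbitrarily many bits.
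\end{abstract}

PACS number(s): 03.65.Ta, 03.65.Ud, 03.67.Hk\\

Some time ago, Golshani and Akhavan \cite{Gol} described a two double-slit arrangement in which Bohmian quantum mechanics (BQM) was said to disagree with standard quantum mechanics (SQM). Struyve {\it et al.} \cite{Str} objected that the disagreement comes from an initial constraint which violates the quantum equilibrium hypothesis (QEH); see also \cite{Nik}. The reply \cite{Akh} kept the constraint and held it to be harmless: each particle by itself has the Born distribution, so the disagreement should appear only in coincidences and no signal should be possible. We shall find that this ensemble departs from SQM far more strongly than was claimed, and that it does signal.

That violations of QEH produce signals {\it in general} is Valentini's signal-locality theorem \cite{Val91}. He noted that the signal may vanish for special distributions, and he left open, for spin measurements, whether a nonequilibrium distribution can stay hidden for all settings \cite{Val02}. More recently, Bacciagaluppi {\it et al.} \cite{Bac} derived signalling for ensembles which keep the near-perfect correlations of a maximally entangled spin state but have biased marginals, and Towler \cite{Tow} computed signals for particular states and pulses. These works give sufficient conditions and examples. Below we obtain the optimal signal for every entangled state and every density. In particular, for spinless particles controlled by local potentials, the counterpart of Valentini's question has a negative answer.

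Let us recall the arrangement. Two particles travel in opposite directions through two double slits, with centres at $\pm Y$ and Gaussian half-width $\sigma_0$. We set $\hbar$ and the masses equal to one, and write $x$ and $y$ for the transverse coordinates of the particles on the right and on the left. The transverse wave function of \cite{Akh} at the slits is
\begin{equation}\label{slit}
\psi(x,y)\propto e^{-(x^2+y^2)/4\sigma_0^2}\cosh\lambda(x-y),\qquad \lambda=\frac{Y}{2\sigma_0^2}+ik_y ,
\end{equation}
and the disputed constraint is $x+y=0$. In \cite{Akh} it is inferred from the fact that the total momentum operator maps $\psi$ to a multiple of $(x+y)\psi$. But this is not an eigenvalue equation, and under $|\psi|^2$ the variable $x+y$ is Gaussian with variance $2\sigma_0^2$. The constraint is therefore a separate assumption about the ensemble.

To study all such assumptions at once, let two parties $A$ and $B$ hold spinless particles with coordinates $x\in\mathbb R^{d_A}$ and $y\in\mathbb R^{d_B}$. Put $z=(x,y)\in\mathbb R^n$. The dynamics is
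\begin{equation}
i\partial_t\psi=\big[-\tfrac12\Delta+V_A(x,t)+V_B(y,t)\big]\psi,\qquad \dot z={\rm Im}\frac{\nabla\psi}{\psi}.
\end{equation}
Each potential is a finite sum of terms, each being a piecewise smooth function of time multiplied by a Schwartz function or a polynomial of degree at most two. For a normalized $\chi$, write $\nu_\chi=|\chi|^2dz$. Such potentials preserve the Schwartz class \cite{Fuj}. For Schwartz solutions, the trajectory exists and avoids the nodes for $\nu_\psi$-almost every starting point, and the flow carries $\nu_\psi$ to $\nu_{\psi_t}$ \cite{Teu}. The last property is called equivariance.

From now on the initial $\psi$ is a normalized Schwartz function which is not a product of a function of $x$ and a function of $y$. We put $\nu=\nu_\psi$, and call an invertible measure-preserving map, defined up to null sets, an automorphism. The actual distribution of $z$ is $\mu$. The parties know $\psi$ and $\mu$, but not $z$.

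In a signalling protocol, $A$ receives one of $M$ equally likely messages and chooses $V_A$ accordingly. Party $B$ applies a fixed $V_B$, reads $y$ at the end, and guesses the message. Let $P_M$ be the supremum of the probability of a correct guess over protocols which last at most a given time $\tau_0>0$. Let $C$ be the supremum of the rates, in bits per pair, that can be reached with vanishing error by using many independent pairs. Our results are the following.

\medskip\noindent
(I) {\it Let $T_1,\dots,T_M$ be automorphisms of $(\mathbb R^n,\nu)$ and let $\epsilon>0$. There are one potential $V_B$ and potentials $V_A^1,\dots,V_A^M$, on a common time interval shorter than $\tau_0$, such that for each $m$ the final wave function $\psi^m$ and the Bohmian map $\Phi^m$ produced by $(V_A^m,V_B)$ satisfy}
\begin{equation}
\|\psi^m-\psi\|<\epsilon,\qquad \nu\{z:|\Phi^m(z)-T_m(z)|>\epsilon\}<\epsilon .
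\end{equation}

\noindent
(II) {\it If $d\mu=f\,d\nu$, then for every $\tau_0>0$}
\begin{equation}\label{main}
P_M=\max_{\nu(E)=1/M}\mu(E),\qquad C=D(\mu\|\nu)=\int f\log_2 f\,d\nu ,
\end{equation}
{\it where $C=\infty$ is allowed. Auxiliary particles in equilibrium do not increase either quantity, and local operations on several pairs together do not increase $C$. In particular, $P_2>1/2$ unless $\mu=\nu$.}

\medskip\noindent
(III) {\it For the state \eqref{slit}, let $\mu$ be concentrated on the line $x+y=0$, with any density along that line. Then $P_M=1$ for every $M$.}

\medskip
The quantity $D(\mu\|\nu)$ is the fine-grained $H$-function of \cite{Val91}, measured in bits. Note that the amount of entanglement does not enter \eqref{main}. For a product state, on the other hand, the motion of $y$ is independent of $V_A$, so that $P_M=1/M$ and $C=0$.

Most of the work lies in (I). Its mechanism is that Bohmian trajectories depend on the order in which the two parties act, although the wave function does not. This dependence on synchronization is familiar from \cite{Ber}, and closed loops which rearrange a density have been studied in optimal transport \cite{Abd}. Our task is to show that {\it local} operations already yield all rearrangements. We proceed in five steps.

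{\it First, we introduce ideal operations.} Single out one coordinate $q$, call the others $w$, and define
\begin{equation}
F_\chi(q,w)=\frac{\int_{-\infty}^q|\chi(q',w)|^2dq'}{\int_{-\infty}^{\infty}|\chi(q',w)|^2dq'},\qquad K_\chi(q,w)=(F_\chi(q,w),w).
\end{equation}
Up to null sets, $K_\chi$ is a bijection. It carries $\nu_\chi$ to the product of the uniform measure on $[0,1]$ and the marginal distribution of $w$. A {\it gate} is an operation $\chi\to\chi'$ on normalized $L^2$ functions, together with a map of configurations, of one of two kinds.
\begin{itemize}
\item A {\it phase gate} multiplies $\chi$ by $e^{i\varphi}$, where $\varphi$ is a real measurable function of $x$ alone or of $y$ alone. The configuration does not move. The choice $\varphi=0$ means idling.
\item A {\it coordinate gate} applies an isometry $J$ of $L^2(\mathbb R)$ to one coordinate $q$, or applies $J^\dagger$ to a state in the range of $J$. The marginal of $w$ is unchanged, and the configuration is moved by $K_{\chi'}^{-1}K_\chi$.
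\end{itemize}
The second rule is the quantile description of one-dimensional Bohmian motion \cite{Bra}, used at fixed $w$. Each gate carries $\nu_\chi$ to $\nu_{\chi'}$, and can be undone, together with its map, by another gate of the same party.

{\it Second, we realize the gates by potentials.} The precise claim is as follows.

\medskip\noindent
(R) {\it Take $M$ finite lists of gates of equal length, all starting from $\psi$, in which the gates of $B$ are the same and stand in the same places. There is a sequence of protocols, with durations tending to zero and with $V_B$ independent of the list, whose final wave functions converge in norm, and whose Bohmian maps converge in $\nu$-probability, to those of the lists.}

\medskip
We begin with the wave function in one dimension. The argument adapts ideas from \cite{Llo,Bea}. Let $\mathcal U$ be the set of unitaries on $L^2(\mathbb R)$ which, for every $\tau>0$, are strong limits of propagators of duration at most $\tau$. It is closed under products and under strong limits within the unitary group. If $\varphi$ is a real Schwartz function or quadratic polynomial, apply the potential $-\varphi/\tau$ for a time $\tau$. By Duhamel's formula, the propagator differs from $e^{i\varphi}$ by $O(\tau)$ on each Schwartz function. Hence $e^{i\varphi(q)}\in\mathcal U$.

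Write $\mathsf L(c)=e^{icq^2/2}$ and $\mathsf P(t)=e^{-itp^2/2}$, where $p=-i\partial_q$. Comparing the linear actions on $q$ and $p$ gives, up to a constant phase,
\begin{equation}
\mathsf P(t)=\mathsf L(-c\tau/t)\,\mathsf P(\tau)\,\mathsf L(c)\,\mathsf P(\tau)\,\mathsf L(-c\tau/t),\qquad t=2\tau+c\tau^2\neq0 .
\end{equation}
Since $c$ is arbitrary, $\mathsf P(t)\in\mathcal U$ for all real $t$. The operators $\mathsf L(\mp1)\mathsf P(\pm1)\mathsf L(\mp1)$ are the Fourier transform and its inverse, up to phases. So $e^{i\eta(p)}\in\mathcal U$ for every real Schwartz function $\eta$.

By the Lie product formulas, the bounded Hermitian $S$ with $e^{itS}\in\mathcal U$ for all real $t$ form a norm-closed real vector space which is closed under $i[\cdot,\cdot]$. This space contains the Hilbert--Schmidt operators $i[\varphi(q),\eta(p)]$, whose kernels are $i(\varphi(q)-\varphi(q'))k(q-q')$, with $k$ proportional to the inverse Fourier transform of $\eta$. Suppose that a Hermitian Hilbert--Schmidt kernel $Q$ is orthogonal to all of them. By complex linearity,
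\begin{equation}
\iint[Q(q-u,q)-Q(q,q+u)]\varphi(q)k(u)\,dq\,du=0
\end{equation}
for all Schwartz $\varphi$ and $k$. For almost every $u$, the function $q\mapsto Q(q,q+u)$ is then both periodic and square integrable, so $Q=0$. Thus $\mathcal U$ contains $e^{iS}$ for every Hermitian $S$ of finite rank.

An isometry $J$ agrees with such a unitary on any given finite-dimensional subspace. Hence there are $J_j\in\mathcal U$ with $J_j\to J$ strongly, and then also $J_j^{-1}J\chi\to\chi$ for all $\chi$. In this way every coordinate gate is approximated by elements of $\mathcal U$ which do not depend on the state.

Next we control the trajectories. Let the potential depend only on $q$ and $t$, and let the configuration be distributed according to the current wave function $\chi$. The norms $\|\nabla_w\chi\|$ and $\|\Delta_w\chi\|$ are conserved, and we claim that
\begin{equation}\label{drift}
\langle|\dot w|\rangle\le\|\nabla_w\chi\|,\qquad
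\Big\langle\Big|\frac{d}{dt}F_\chi(q,w)\Big|\Big\rangle\le2\|\Delta_w\chi\|+4\|\nabla_w\chi\|^2 ,
\end{equation}
however strong the potential is. The first bound is the Schwarz inequality. For the second, write $F_\chi=I/R$, where $I$ and $R$ are the numerator and denominator in its definition. In the continuity equation the current along $q$ cancels against $\dot q\,\partial_qI$, which leaves
\begin{equation}
\frac{dI}{dt}=-\int_{-\infty}^q{\rm Im}(\bar\chi\Delta_w\chi)\,dq'+\dot w\cdot\nabla_wI .
\end{equation}
The same formula holds for $R$, with upper limit $\infty$. Putting $\omega(w)=\int|\chi||\nabla_w\chi|\,dq$, we get
\begin{equation}
\Big|\frac{dF_\chi}{dt}\Big|\le\frac2R\Big(\int|\chi||\Delta_w\chi|\,dq'+2\omega|\dot w|\Big).
\end{equation}
Now multiply by $|\chi|^2$ and integrate, using $\int|\chi|^2|\dot w|\,dq\le\omega$ and $\omega^2\le R\int|\nabla_w\chi|^2dq$. This proves \eqref{drift}.

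We shall also use an elementary fact. Suppose that the laws of random variables $Z_j$ converge in total variation to a law $\pi$. If measurable maps $g_j$ converge to $g$ in $\pi$-probability, then $g_j(Z_j)-g(Z_j)\to0$ in probability. If $Z_j\to Z$ in probability, then $g(Z_j)\to g(Z)$ in probability for every measurable $g$. The first statement is immediate, and the second follows from Lusin's theorem.

We now prove (R) by induction along the lists, regarding all configurations as random variables on $(\mathbb R^n,\nu)$. Suppose that before a given gate the actual states $\psi_j$ converge to the ideal state $\chi$, and the actual configurations $Z_j$ converge to the ideal one $Z$. The law of $Z_j$ is $\nu_{\psi_j}$, which tends to $\nu_\chi$ in total variation. Primes will denote the same objects after the gate.

For a phase gate, choose $\varphi_j\in C_c^\infty$ with $e^{i\varphi_j}\to e^{i\varphi}$ almost everywhere, and apply $-\varphi_j/\tau$ for a time $\tau$. At fixed $j$, the state tends to $e^{i\varphi_j}\psi_j$ as $\tau\to0$. Energy conservation bounds the kinetic energy by $O(1/\tau)$, so the mean displacement is $O(\sqrt\tau)$. A sufficiently small $\tau=\tau_j$ therefore gives $\psi_j'\to\chi'$ and $Z_j'\to Z=Z'$.

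For a coordinate gate, choose $\tau_j$ so small that $\tau_j(1+\|\psi_j\|_{H^2})\le1/j$, and that free evolution for a time at most $\tau_j$ changes $\psi_j$ by at most $1/j$. Choose a potential in $q$, of duration at most $\tau_j$, whose one-dimensional propagator is within $1/j$ of $J_j^{\pm1}$ on $\psi_j$. Precede it by zero potential to fill the time $\tau_j$. The other coordinates evolve freely, so $\psi_j'\to\chi'$. By \eqref{drift},
\begin{equation}
K_{\psi_j'}(Z_j')-K_{\psi_j}(Z_j)\to0\quad\text{in probability}.
\end{equation}
Moreover, $K_{\psi_j}\to K_\chi$ in $\nu_\chi$-probability, because every subsequence has a further subsequence along which $\psi_j(\cdot,w)\to\chi(\cdot,w)$ in $L^2(\mathbb R)$ for almost every $w$. The same holds with primes. The elementary fact now gives $K_{\chi'}(Z_j')\to K_\chi(Z)=K_{\chi'}(Z')$. Using it once more, with $g=K_{\chi'}^{-1}$, gives $Z_j'\to Z'$.

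In both cases, the duration can be chosen for all $M$ lists together. When the gate belongs to $B$, the potential can be chosen for all $M$ states together. This proves (R).

{\it Third, we bring the state to a convenient form.} Any two states with the same Schmidt coefficients are connected by finitely many gates. To see this, identify the coordinate $x_1$ with a pair $(q',q'')$ through a Lebesgue-measure-preserving bijection, up to null sets, between $\mathbb R$ and $\mathbb R^2$. The isometry $\chi(x_1,\dots)\mapsto\chi(q',\dots)\phi_0(q'')$, with $\phi_0$ a normalized even Gaussian, is a coordinate gate. A rotation by $\pi/2$ in the $(q'',x_2)$ plane is a product of three shears. Each shear is a phase gate $e^{\pm iq''x_2}$ conjugated by the Fourier transform in $q''$ or in $x_2$, and these transforms are coordinate gates. After the rotation, the dependence on $x_2$ is just a factor $\phi_0(x_2)$.

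Repeating this on both sides, we reduce any state to a function of $(x_1,y_1)$ times fixed Gaussians, without changing its Schmidt coefficients. Two such functions with equal coefficients are connected by one coordinate gate on each side. Indeed, given two orthonormal families with the same index set, an isometry maps the one with the smaller-dimensional complement onto the other. Since gates can be undone, the assertion follows.

Let $a_1\ge a_2\ge\dots$ be the nonzero Schmidt coefficients of $\psi$; there are at least two. Fix $\delta>0$ and a finite $N\ge2$ with $\sum_{k\le N}a_k^2>1-\delta$. For $k\le N$, let $\gamma_k(x)$ be a positive multiple of $\exp(\kappa_k\sum_ix_i)$ on the unit cube of $A$, and zero elsewhere, with $\|\gamma_k\|^2=1-\delta$. Put $\gamma_k=0$ for $k>N$, and define $\gamma_k'(y)$ in the same way.

If $0<\kappa_1<\dots<\kappa_N$ increase fast enough, the overlaps are so small that both Gram matrices are at most the identity. We can then add vectors supported outside the cubes, with the complementary Gram matrices, to obtain orthonormal families. Let $\Psi$ be the state with these Schmidt vectors and the coefficients $a_k$. On the cube $\Omega=[0,1]^n$,
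\begin{equation}\label{good}
\Psi=g(\ell)=\sum_{k\le N}b_ke^{\kappa_k\ell},\qquad b_k>0,\qquad \nu_\Psi(\Omega)\ge(1-\delta)^3,
\end{equation}
where $\ell$ is the sum of all $n$ coordinates. The last inequality holds because all the overlaps are nonnegative. What we need from this form is that
\begin{equation}\label{pos}
gg''-g'^2=\sum_{k<l}b_kb_l(\kappa_k-\kappa_l)^2e^{(\kappa_k+\kappa_l)\ell}>0 .
\end{equation}
This is where entanglement is used.

{\it Fourth, we compute the effect of a small loop.} Let $q$ be a coordinate of $A$ and $r$ a coordinate of $B$. Let $\alpha(x)=c\,\alpha_0(q)$ be a product of real one-variable functions from $C_c^\infty(0,1)$, with $c$ collecting the factors that do not involve $q$. The operator $D_0=-\frac12\partial_q\alpha_0\partial_q$ is symmetric on $C^\infty[0,1]$. Let $\Pi$ project onto the span of the functions $e^{\kappa_kq}$ and $D_0e^{\kappa_kq}$, $k\le N$, restricted to $[0,1]$, and put $\mathcal A=c\,\Pi D_0\Pi$. Define $\mathcal B$ in the same way from a function $\beta(y)$ and the coordinate $r$.

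The unitary $e^{-is\mathcal A}$ is a product of three gates. Let $J$ map the finitely many eigenspaces of $\Pi D_0\Pi$, including its kernel, isometrically into the $L^2$ spaces of disjoint intervals. Let $e(q)$ equal the corresponding eigenvalue on each interval. Then $e^{-is\mathcal A}=J^\dagger e^{-isc\,e(q)}J$. The combined map of configurations is again the quantile map in $q$. The same applies to $\mathcal B$ and $r$.

A {\it loop} is the sequence $e^{-is\mathcal A}$, $e^{-is\mathcal B}$, $e^{is\mathcal A}$, $e^{is\mathcal B}$. It returns the wave function exactly, since $\mathcal A$ and $\mathcal B$ commute. If $A$ idles instead, the two operations of $B$ cancel, and so do their maps.

Both unitaries act on the relevant coordinate only inside $[0,1]$, so their maps preserve $\Omega$. On $\Omega$, the function $\Psi(s,t)=e^{-is\mathcal A}e^{-it\mathcal B}\Psi$ is smooth in all variables and has no zeros for small $s,t$. Treat the coordinates other than $q,r$ as parameters, and put
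\begin{equation}
\rho=|\Psi(s,t)|^2,\qquad G=\int_0^q\!\!\int_0^r\rho\,dr'dq'.
\end{equation}
Subscripts $q,r,s,t$ will denote derivatives. The quantile map of $A$ conserves $G_r$, and that of $B$ conserves $G_q$. They are therefore the flows of
\begin{equation}
\mathsf X=\partial_s-u\,\partial_q,\quad \mathsf Y=\partial_t-v\,\partial_r,\qquad u=G_{rs}/\rho,\quad v=G_{qt}/\rho ,
\end{equation}
which are tangent to the faces of $\Omega$. We have $[\mathsf X,\mathsf Y]=(u_t-vu_r)\partial_q-(v_s-uv_q)\partial_r$. Using $\rho_s=(\rho u)_q$ and $\rho_t=(\rho v)_r$, this becomes
\begin{equation}\label{curv}
[\mathsf X,\mathsf Y]=W_{qr}(h):=\rho^{-1}(h_r\partial_q-h_q\partial_r),\qquad h=G_{st}-\rho uv .
\end{equation}

At $s=t=0$, the function $h$ involves only $\Psi$, $\mathcal A\Psi$, $\mathcal B\Psi$ and $\mathcal{AB}\Psi$. By \eqref{good} and the choice of the projections, these are unchanged on $\Omega$ if $\mathcal A$ and $\mathcal B$ are replaced by $-\frac12\partial_q\alpha\partial_q$ and $-\frac12\partial_r\beta\partial_r$. For the latter generators, and for any smooth complex $\Psi$, the continuity equations give
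\begin{equation}
G_{rs}=-\alpha\,{\rm Im}(\bar\Psi\Psi_q),\qquad G_{qt}=-\beta\,{\rm Im}(\bar\Psi\Psi_r).
\end{equation}
Differentiating the first with respect to $t$ and integrating over $r$, we find $G_{st}=\frac12\alpha\beta\,{\rm Re}(\bar\Psi_q\Psi_r-\bar\Psi\Psi_{qr})$. Hence
\begin{equation}\label{stream}
h=-\tfrac14\,\alpha\beta\,\rho\,\partial_q\partial_r\ln\rho .
\end{equation}
For the state \eqref{good}, this is $h=-\frac12\alpha\beta(gg''-g'^2)$. A loop moves $z\in\Omega$ to $z+s^2W_{qr}(h)+O(s^3)$, uniformly in $z$. So $j$ repetitions with $s=j^{-1/2}$ converge uniformly to the time-one flow of $W_{qr}(h)$. Rescaling $\alpha$, with either sign, gives the flow at any real time.

{\it Fifth, we show that loops generate everything.} From here on $\rho=|\Psi|^2$. Let $\Gamma$ be the closure in probability of the finite products of loops, within the automorphisms of $(\Omega,\rho\,dz)$. It is closed under composition. Consider the smooth vector fields, compactly supported in the interior of $\Omega$, whose flows at all real times lie in $\Gamma$. By the product formulas for flows, they form a Lie algebra $\mathfrak g$, which is closed under $C^1$ limits to fields of the same class.

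Finite sums of the products $\alpha\beta$ approximate, in $C^2$, any test function on the interior of $\Omega$. By \eqref{pos}, it follows that $W_{qr}(h)\in\mathfrak g$ for {\it every} test function $h$, whenever $q$ and $r$ belong to different parties. If $q,q'$ belong to one party and $r$ to the other, then for every test function $H$
\begin{equation}
[W_{qr}(r),W_{q'r}(rH)]-[W_{qr}(r^2/2),W_{q'r}(H)]=W_{q'q}(H/\rho),
\end{equation}
where $r$ and $r^2/2$ are cut off outside a neighbourhood of the support of $H$. To check this, use the formula $\rho[U,V]^i=\partial_j(\rho U^jV^i-\rho V^jU^i)$ for fields which preserve $\rho\,dz$, together with
\begin{equation}
W_{qr}(r)=\frac{\partial_q}{\rho},\quad W_{qr}(r^2/2)=\frac{r\,\partial_q}{\rho},\quad W_{q'r}(rH)-rW_{q'r}(H)=\frac{H\partial_{q'}}{\rho}.
\end{equation}
Thus all coordinate planes occur. By the Poincar\'e lemma with compact supports, $\mathfrak g$ contains every compactly supported smooth field which preserves $\rho\,dz$.

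The successive conditional distribution functions of $\rho$ define a diffeomorphism of $\Omega$ which turns $\rho\,dz$ into a multiple of Lebesgue measure. We may therefore take $\rho$ constant. The rest is a known argument \cite{Bre}. Permutations of dyadic subcubes are dense among the automorphisms of the cube \cite{Hal}, and they are generated by exchanges of adjacent subcubes. Such an exchange is a half-turn of the union of the two subcubes in a coordinate plane, followed by a half-turn of each.

To approximate the half-turn of a rectangle, fill most of it with nested, homothetic, centrally symmetric smooth convex curves. Take as stream function one half of the enclosed area. Every curve is then traversed with period two, so the time-one map is the half-turn. Cutting off near the centre, near the boundary, and in the remaining coordinates changes this on a set of arbitrarily small measure. Hence $\Gamma$ contains all automorphisms of $\Omega$.

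We can now finish the proof of (I). Let $\Lambda$ be the map of the gates which lead from $\psi$ to $\Psi$, and put $T_m^*=\Lambda T_m\Lambda^{-1}$. The set $\Omega\cap(T_m^*)^{-1}\Omega$ has measure at least $1-6\delta$. On this set $T_m^*$ agrees with an automorphism of $\Omega$, because Borel sets of equal measure in a nonatomic space are isomorphic. Approximate that automorphism by a product of loops, and call this product the $m$th block.

The list for message $m$ consists of the gates leading to $\Psi$, then all $M$ blocks, and then the gates leading back to $\psi$. Party $B$ takes part in every block, while $A$ takes part in the $m$th and idles in the others. The idle blocks have no effect, and the state returns exactly to $\psi$. By the elementary fact, applied with $g=\Lambda^{-1}$, the resulting map is as close to $T_m$ in probability as we wish, apart from a set of measure at most $6\delta$. Taking $\delta$ small and applying (R) proves (I).

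Let us turn to (II), for which the remaining arguments are standard in information theory \cite{Cov}. Consider any protocol, and let $E_m$ be the set of initial configurations for which $B$ guesses $m$ when $m$ is sent. By equivariance, $\nu(E_m)$ is the probability of the guess $m$ in SQM, which does not depend on $V_A$. Therefore $\sum_m\nu(E_m)=1$. The function $\theta=M^{-1}\sum_m1_{E_m}$ satisfies $0\le\theta\le1$ and $\int\theta\,d\nu=1/M$. The success probability $\int\theta f\,d\nu$ is consequently at most $\mu(E)$, where $E$ is a set of $\nu$-measure $1/M$ on which $f$ takes its largest values.

For $L$ pairs, let $Q_m$ be the distribution of the output of $B$ when $m$ is sent. Let $Q$ be the corresponding distribution in equilibrium, which is independent of $m$. They are the images of $\mu^{\otimes L}$ and $\nu^{\otimes L}$ under one and the same map, so $D(Q_m\|Q)\le L\,D(\mu\|\nu)$. The mutual information between message and output is at most the average of $D(Q_m\|Q)$. Fano's inequality then gives $C\le D(\mu\|\nu)$. These bounds use only equivariance and the absence of signals in SQM. Independent auxiliary particles in equilibrium leave $f$ unchanged, so the bounds hold with them too.

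To reach the bounds, cut $\mathbb R^n$ into slabs $S_1,\dots,S_M$ of equal $\nu$-measure, using one coordinate of $B$. Given any partition $E_1,\dots,E_M$ into sets of equal $\nu$-measure, choose $T_m$ to map $E_l$ onto $S_{l+m}$, with indices modulo $M$. By (I) there are protocols for which the final slab differs from the slab of $T_m(z)$ with arbitrarily small $\nu$-probability. Since $\mu$ has a density, the same is true of the $\mu$-probability. So the probability that $B$ finds the slab $l+m$ is arbitrarily close to $\mu(E_l)$.

If $E_M$ is the optimal set $E$ and $B$ guesses the number of the slab, we obtain the formula for $P_M$. For a general partition, the limiting channel adds noise modulo $M$, and its Shannon capacity is
\begin{equation}
\sum_{l=1}^M\mu(E_l)\log_2\frac{\mu(E_l)}{\nu(E_l)} .
\end{equation}
The capacity of a finite channel is continuous in its transition probabilities, so every smaller rate can be achieved. Finally, identify $(\mathbb R^n,\nu)$ with the unit interval and use its dyadic partitions. By martingale convergence, the sum increases to $D(\mu\|\nu)$. This proves (II).

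We now return to the two double-slit experiment. Suppose first that the constraint holds to a finite accuracy, $|x+y|\le\delta$, and that $\mu$ has a density. This strip has $\nu$-measure $p_\delta={\rm erf}(\delta/2\sigma_0)$. By \eqref{main},
\begin{equation}
P_M=1\quad\text{for }M\le1/p_\delta,\qquad C\ge\log_2(1/p_\delta),
\end{equation}
with equality for $C$ when $\mu$ is the Born distribution conditioned on the strip. Initial Born marginals offer no protection against this.

The exact constraint needs another argument, since $\mu$ is then singular and (I) gives no control on null sets. In this case a starting point whose trajectory fails to exist will be counted as an error. The idea is to let $A$ spread the line slightly without changing the final wave function.

Let $\psi(x,y;s,t)$ be the state \eqref{slit} after free evolution for a time $s$ in $x$ and a time $t$ in $y$. Let $\mathsf X=\partial_s+v_x\partial_x$ and $\mathsf Y=\partial_t+v_y\partial_y$, where $v_x,v_y$ are its guiding velocities. The calculation of \eqref{curv} and \eqref{stream} applies with $\alpha=\beta=1$ and lower limits $-\infty$. At $s=t=0$ it gives $[\mathsf X,\mathsf Y]=W_{xy}(h)$, with $\rho=|\psi|^2$ and
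\begin{equation}
h=\tfrac12\,\rho\,{\rm Re}\frac{\lambda^2}{\cosh^2\lambda(x-y)} .
\end{equation}
Since ${\rm Re}\,\lambda>0$, the state \eqref{slit} has no nodes. Along the line $x+y=0$, the function $h$ is analytic and tends to zero at infinity. It is not identically zero, for otherwise the even unbounded function $\ln|\cosh\lambda u|$ would be affine in $u$. So the derivative of $h$ along the line has only isolated zeros. This derivative is $h_x-h_y$, and $W_{xy}(h)$ changes $x+y$ at the rate $(h_y-h_x)/\rho$. Therefore, given $\epsilon>0$, the field $[\mathsf X,\mathsf Y]$ is transversal to the line on a compact set $\Sigma$ with $\mu(\Sigma)>1-\epsilon$.

Take a nonzero function $\zeta\ge0$ in $C_c^\infty(0,\tau)$, where $\tau<\tau_0/2$. For small real $\xi$, put $s(t)=t+\xi\zeta(t)$ and $\Lambda_\xi(t)=\dot s^{-1/2}$. Direct substitution, which is the usual lens transformation, shows that
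\begin{equation}
\Lambda_\xi^{-1/2}\exp\Big(\frac{i\dot\Lambda_\xi x^2}{2\Lambda_\xi}\Big)\,\psi(x/\Lambda_\xi,y;s(t),t)
\end{equation}
solves the Schr\"odinger equation with $V_A=-\ddot\Lambda_\xi x^2/2\Lambda_\xi$ and $V_B=0$. At time $\tau$ it equals the freely evolved state $\psi_\tau$, for every $\xi$. In the variables $(x/\Lambda_\xi,y,s,t)$, its trajectories are the integral curves of $(1+\xi\dot\zeta)\mathsf X+\mathsf Y$. For small $\tau$ and $\xi$, those starting in $\Sigma$ meet no nodes.

Let $\Phi_\xi(z)$ be the end point, and let $\Theta_t$ be the flow of $\mathsf X+\mathsf Y$. Variation of constants and an integration by parts give
\begin{align}
\partial_\xi\Phi_\xi(z)\big|_{\xi=0}&=\int_0^\tau\dot\zeta\,(\Theta_{\tau-t})_*\mathsf X\,dt=\int_0^\tau\zeta\,(\Theta_{\tau-t})_*[\mathsf X,\mathsf Y]\,dt\nonumber\\
&=\Big(\int_0^\tau\zeta\,dt\Big)\big(W_{xy}(h)(z)+O(\tau)\big),
\end{align}
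uniformly on $\Sigma$. The derivative of $\Phi_0$ along the line is $(1,-1)+O(\tau)$. Fix $\tau$ small. The map $(z,\xi)\mapsto\Phi_\xi(z)$ then has nonzero Jacobian for $z\in\Sigma$ and $|\xi|$ less than some $\xi_0>0$.

Draw $z$ from $\mu$ conditioned on $\Sigma$, and draw $\xi$ uniformly from $(-\xi_0,\xi_0)$. The resulting distribution of $\Phi_\xi(z)$ has a density with respect to $\nu_{\psi_\tau}$. It lies within $O(\xi_0)$ of the compact null set $\Phi_0(\Sigma)$, and so, for small $\xi_0$, in a set of $\nu_{\psi_\tau}$-measure at most $1/M$. The state $\psi_\tau$ is entangled and does not depend on $\xi$. By (II), one continuation of the protocol, lasting at most $\tau_0/2$, succeeds for this distribution with probability greater than $1-\epsilon$. By averaging, it does so for some fixed $\xi$. For the original ensemble the success probability exceeds $(1-\epsilon)^2$, which proves (III).

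In conclusion, an ensemble with a density agrees with SQM at one detector, for all local potentials, exactly when it obeys QEH. Otherwise any amount of entanglement converts its whole relative entropy into a signal. The ensemble of \cite{Akh} is an extreme case: the difference from SQM needs no coincidence counting, and one pair suffices to transmit a message of any length with arbitrarily small error. What the two double-slit experiment tests is thus the constraint on the ensemble, and in equilibrium BQM gives $P_M=1/M$, as SQM does. Our results concern non-relativistic spinless particles, and singular ensembles other than those in (III) have not been treated. We have also placed no bound on the strength of the potentials. How much of the capacity survives under an energy constraint, and how this depends on the entanglement, remains to be determined.

\end{document}
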